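\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Remark}[Proposition]{Remark}
\def\phantomsubsection#1{\vspace{2mm}\noindent{\bf #1.}}
\def\defect{\operatorname{def}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Id{\operatorname{Id}}
\def\Gr{\operatorname{Gr}}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\la{\lambda}
\def\La{\Lambda}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\eps{\varepsilon}

\begin{document}

\title[Syzygies of Khovanov's diagram algebras]{Koszulity and degrees of syzygies for truncations of Khovanov's diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

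\begin{abstract}
Brundan and Stroppel proved that the quasi-hereditary cover $K_\La$ of a generalised Khovanov algebra $H_\La$ is Koszul. We extend their theorem to the chain of idempotent truncations leading from $K_\La$ to $H_\La$, by bounding the degrees of the generators of all syzygies of the irreducible modules. The bound has the optimal slope. For $H_\La$ it is attained in every homological degree outside one arithmetic progression, where it is off by at most one. For infinite blocks, every algebra in the chain is Koszul.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{BS1}, Brundan and Stroppel attached two positively graded algebras to a block $\La$ of weights: a symmetric algebra $H_\La$, which generalises Khovanov's arc algebra \cite{Kh}, and a quasi-hereditary algebra $K_\La$. The main theorem of \cite{BS2} says that $K_\La$ is Koszul. This article is about what becomes of that theorem on the way from $K_\La$ to $H_\La$.

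Let $m\le n$ be the numbers of $\vee$'s and $\wedge$'s in a weight of $\La$, arranged in increasing order. They may be infinite. The \emph{defect} $\defect(\la)$ of a weight is the number of cups in its cup diagram, so $\defect(\la)\le m$. For an integer $0\le s\le m$, put
$$
K^{(s)}_\La:=\bigoplus_{\defect(\la),\,\defect(\mu)\ge s}e_\la K_\La e_\mu .
$$
Thus $K^{(0)}_\La=K_\La$, and $K_\La^{(m)}=H_\La$ if $m$ is finite. For a positively graded algebra $A$, let
$$
\tau_i(A):=\sup\{j\mid \Tor_i^A(A_0,A_0)_j\neq 0\}
$$
be the largest degree of a generator of the $i$th term in the minimal projective resolution of $A_0$. Koszulity means that $\tau_i(A)\le i$ for all $i$. We prove the following results over an arbitrary field.

\phantomsubsection{A bound in every homological degree}
Put $\delta:=n-s+1$ if $s\geq1$, and $\delta:=\infty$ if $s=0$. Then
\begin{equation}\label{main}
\tau_i\big(K^{(s)}_\La\big)\le i+\lfloor i/\delta\rfloor\qquad\text{for all } i\ge0
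\end{equation}
(Theorems \ref{bound} and \ref{infinite}). So the resolutions are linear in homological degrees below $\delta$, and they gain at most one extra degree for every $\delta$ steps. The case $s=0$ is the theorem of Brundan and Stroppel, which we use to start an induction on $s$.

\phantomsubsection{Koszulity}
The algebra $K_\La^{(s)}$ is Koszul if and only if $s=0$ or $\La$ is infinite (Corollary \ref{class}).

\phantomsubsection{Sharpness}
For every finite block and every $s\geq1$, the slope $1+1/\delta$ in (\ref{main}) is optimal (Theorem \ref{slope}). For the generalised Khovanov algebras, with $m\geq1$ and $d:=n-m$ finite, we show that
\begin{equation}\label{exact}
\tau_i(H_\La)=i+\left\lfloor\frac{i}{d+1}\right\rfloor
\end{equation}
unless $d$ is odd and $i$ is an odd multiple of $d+1$ (Theorem \ref{sharp}). In particular $\tau_i=2i$ for Khovanov's original algebras. In the excepted degrees, $\tau_i(H_\La)$ is the right hand side of (\ref{exact}) or one less. Both values occur, and we do not determine in general which one is taken.

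\vspace{2mm}
The theorem of Brundan and Stroppel has been extended to all Hermitian symmetric pairs by Bowman, De Visscher, Hazi and Norton \cite{BDHN}. Those algebras are again quasi-hereditary, and the proof again goes through standard modules. For $m=1$, the algebra $H_\La$ is a zigzag algebra of type $A_n$, and (\ref{exact}) is the almost Koszul property of Brenner, Butler and King \cite{BBK}. For larger $m$, the closest results that we know are due to Bowman, De Visscher, Dell'Arciprete, Hazi, Muth and Stroppel. They give a presentation of $H_\La$ \cite{B1}, which concerns the range $i\le 2$. They also show that $K_\La$ is a $(d-1)$-faithful cover of $H_\La$ \cite{B2}. That theorem compares low degree extensions between modules with standard filtrations. It has no counterpart for irreducible modules, whose extension groups over the two algebras can differ in degree two however large $d$ is.

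Our proof of (\ref{main}) compares an irreducible module with its image under the half twist in the braid group. The half twist is represented by a linear complex of projective functors, so the difference between the two objects is assembled from smaller blocks. After truncation, the image itself sits in high homological degrees. Several of these ingredients have precedents. Rozansky \cite{R} used torus braids to resolve Khovanov's algebra as a bimodule, and Grant \cite{G} related half twists to the periodicity of zigzag algebras. In characteristic zero, linearity of the complexes attached to reduced words is a theorem of Elias and Williamson \cite{EW}. Elias and Hogancamp \cite{EH} studied the shifts by which half twists act on cells. We prove what we need about the half twist directly, in all characteristics.

\vspace{2mm}
\noindent{\em Notation.}
We fix a field $\F$ and use the terminology of \cite{BS1,BS2}, omitting the vertices labelled $\circ$ or $\times$. Reflecting diagrams in a vertical axis and exchanging $\vee$ with $\wedge$ gives isomorphic algebras. So the only finite blocks we need are the blocks $\La(m,n)$ with $m$ $\vee$'s and $n\geq m$ $\wedge$'s. We put $N:=m+n$. Blocks are finite except in Theorem \ref{infinite} and Corollary \ref{class}.

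The irreducible module $L(\la)$ and its projective cover $P(\la)$ are generated in degree zero. The shift $\langle j\rangle$ raises internal degrees by $j$, the shift $[p]$ raises homological degrees by $p$, and $\{p\}:=\langle p\rangle[p]$. An object of a derived category is \emph{built from} a class of objects if it can be obtained from them by finitely many extensions, without any further shifts.

\section{Cups, caps and crossings}

\phantomsubsection{Projective functors}
For a crossingless matching $t$, let $G^t$ be the projective functor of \cite[(4.1)]{BS2}. We identify it with its bimodule, and interpret it as zero if $t$ is not proper. For $1\le i<N$, the matching with no cups and a single cap on the vertices $i,i+1$ gives a functor $F_i$ from $K_{\La(m-1,n-1)}$-modules to $K_{\La(m,n)}$-modules. Its mirror image gives a functor $E_i$ in the other direction. Both are zero if $m=0$. We suppress the blocks from the notation.

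We need the following facts from \cite[Theorems 3.5, 3.6, 4.2, 4.11 and Corollaries 4.4, 4.9]{BS2}.

\begin{itemize}
\item[(P1)] Each $G^t$ is exact. If the composite of $t$ and $u$ consists of a matching $v$ and $c$ circles, then $G^tG^u\cong G^v\otimes(\F\langle-1\rangle\oplus\F\langle1\rangle)^{\otimes c}$. In particular $E_iF_i\cong\Id\langle-1\rangle\oplus\Id\langle1\rangle$ and $E_{i\pm1}F_i\cong\Id$. Also $G^t$ has the form $F\cdots FE\cdots E$, with one $F$ for each cap and one $E$ for each cup.
\item[(P2)] The functor $F_i\langle1\rangle$ is left adjoint to $E_i$.
\item[(P3)] Suppose that $\la$ is obtained from $\ga$ by inserting $\vee\wedge$ at the vertices $i,i+1$. Then $F_iP(\ga)\cong P(\la)\langle-1\rangle$ and $E_iL(\la)\cong L(\ga)$. The module $F_iL(\ga)$ lives in degrees $-1,0,1$, with head $L(\la)\langle-1\rangle$ and socle $L(\la)\langle1\rangle$. If $\la$ is not of this form, then $E_iL(\la)=0$.
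\item[(P4)] Each $E_iP(\la)$ is a direct sum of shifts of modules $P(\ga)$ with $\defect(\ga)\ge\defect(\la)-1$.
\item[(P5)] If $\defect(\omega)=0$, then $e_\omega G^tL(\la)$ is concentrated in degree zero.
\end{itemize}
For (P5), apply \cite[Theorem 4.11(i)]{BS2}, noting that a diagram without cups produces no lower circles.

\begin{Lemma}\label{scalars}
Every degree zero endomorphism of $G^t$ is a scalar.
\end{Lemma}

\begin{proof}
For projective functors $X$ and $Y$, (P1) and (P2) identify both $\Hom(F_iX,F_iY)$ and $\Hom(XE_i,YE_i)$ with $\Hom(X,Y\oplus Y\langle2\rangle)$. Removing the factors of $G^t\neq0$ one at a time, we express $\End(G^t)$ as the sum of one copy of $\End(\Id)$ and some spaces $\Hom(\Id,\Id\langle2k\rangle)$ with $k>0$. The latter vanish in degree zero, because the algebras are positively graded. The degree zero part of $\End(\Id)$ is $\F$, because any two weights that differ by an adjacent transposition are linked by a basis vector of degree one.
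\end{proof}

\phantomsubsection{Crossings}
Put $\Theta_i:=F_iE_i$. Let $T_i$ be the complex of bimodules
$$
\Theta_i\langle1\rangle\stackrel{\eps_i}{\longrightarrow}\Id,
$$
where $\eps_i$ is the counit and $\Id$ is in homological degree zero. It acts on the bounded derived category of graded modules. The next lemma is part of the invariance of the tangle complexes of Khovanov \cite{Kh} and of Chen and Khovanov \cite{CK}. We include a proof because the shifts matter.

\begin{Lemma}\label{moves}
There are the following homotopy equivalences.
\begin{itemize}
\item[(i)] $E_iT_i\simeq E_i\langle2\rangle[1]$.
\item[(ii)] If $|i-j|=1$, then $T_jT_iF_j\simeq F_i\{1\}$ and $E_jT_iT_j\simeq E_i\{1\}$.
\item[(iii)] If $|i-j|>1$, then $T_iT_j\simeq T_jT_i$, $T_jF_i\simeq F_iT_{j'}$ and $E_iT_j\simeq T_{j'}E_i$. Here $j':=j$ if $j<i$, and $j':=j-2$ if $j>i$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The differential $E_i\eps_i:E_i\oplus E_i\langle2\rangle\to E_i$ is split by the unit. Its kernel is $E_i\langle2\rangle$ by the Krull--Schmidt theorem.

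For the other parts, consider the twist of bimodules by the anti-automorphism $*$. It reverses products and sends $F_i$ to $E_i\langle-1\rangle$, so it fixes $\Theta_i$. It also fixes $T_i$, since $\eps_i$ is unique up to a scalar by (P2) and Lemma \ref{scalars}. Hence the statements about $E$'s follow from those about $F$'s.

(ii) The complex $T_iF_j$ is the cone of $\alpha:=\eps_iF_j:F_i\langle1\rangle\to F_j$. Let $L$ be irreducible. The map $\alpha_L$ is adjoint to an isomorphism, so it is non-zero, and its image contains the socle of $F_jL$. By (P3), the map $E_j\alpha_L:L\langle1\rangle\to L\langle-1\rangle\oplus L\langle1\rangle$ is therefore non-zero. So is the unit $L\langle-1\rangle\to E_jF_jL$. It follows by exactness that the unit and $E_j\alpha$ together give an isomorphism $\Id\langle-1\rangle\oplus\Id\langle1\rangle\to E_jF_j$.

Thus the unit induces $\Id\langle-1\rangle\simeq E_jT_iF_j$, and hence $F_j\simeq\Theta_jT_iF_j\langle1\rangle$. Under this equivalence, the counit $\Theta_jT_iF_j\langle1\rangle\to T_iF_j$ becomes the inclusion $F_j\to T_iF_j$. The cone of the counit is $T_jT_iF_j$, and the cone of the inclusion is $F_i\langle1\rangle[1]$.

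(iii) Let $(G,k)$ be $(F_i,j')$ or $(\Theta_i,j)$. Then $\Theta_jG\cong G\Theta_k$ by (P1), and there is nothing to prove if this functor is zero. Otherwise $\eps_jG$ and $G\eps_k$ are both non-zero, because they are adjoint to the identities of $E_jG$ and $GF_k$. They lie in the degree zero part of $\Hom(\Theta_jG\langle1\rangle,G)\cong\End(E_jG)$, so they are proportional by Lemma \ref{scalars}. For $G=F_i$, this gives $T_jF_i\simeq F_iT_{j'}$.

For $G=\Theta_i$, it shows that $T_iT_j$ and $T_jT_i$ both have the form
$$
\Theta_i\Theta_j\langle2\rangle\longrightarrow\Theta_i\langle1\rangle\oplus\Theta_j\langle1\rangle\xrightarrow{(\eps_i,\eps_j)}\Id,
$$
where the components of the first maps agree up to two non-zero scalars. These scalars are equal, since the differentials square to zero and the product of the two counits is non-zero. Indeed, that product is surjective on any irreducible module not killed by $\Theta_i\Theta_j$.
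\end{proof}

\section{The half twist}

For $k\le N$, put
$$
C_k:=T_1T_2\cdots T_{k-1},\qquad \Delta_k:=C_kC_{k-1}\cdots C_1,
$$
where empty products are $\Id$. So $C_k$ moves one strand across $k-1$ others, and $\Delta_k$ is the half twist on the first $k$ strands.

\begin{Lemma}\label{slide}
For $1\le i\le k-2$, we have
$$
C_kF_i\simeq F_{i+1}C_{k-2}\{1\},\qquad E_{i+1}C_k\simeq C_{k-2}E_i\{1\}.
$$
\end{Lemma}

\begin{proof}
Lemma \ref{moves}(iii) gives
\begin{align*}
C_kF_i&\simeq T_1\cdots T_{i-1}\,(T_iT_{i+1}F_i)\,T_i\cdots T_{k-3},\\
E_{i+1}C_k&\simeq T_1\cdots T_{i-1}\,(E_{i+1}T_iT_{i+1})\,T_{i+2}\cdots T_{k-1}.
\end{align*}
Apply part (ii) of that lemma to the brackets, then part (iii) again.
\end{proof}

\phantomsubsection{Linearity}
The term of $\Delta_k$ in homological degree zero is $\Id$, so there is a natural map $M\to\Delta_kM$. Call a matching between two copies of the number line \emph{$k$-local} if all vertices to the right of the $k$th lie on vertical line segments.

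\begin{Theorem}\label{linear}
For any module $M$, the cone of $M\to\Delta_kM$ is built from objects $G^tM\{p\}$, where $p\geq1$ and $t$ is a $k$-local matching with at least one cap.
\end{Theorem}

\begin{proof}
We use induction on $k$, the case $k\le1$ being trivial. The terms of $C_k$ are the functors $\Theta_{i_1}\cdots\Theta_{i_p}\{p\}$ with $i_1<\dots<i_p<k$. No index is repeated, so the corresponding composite of matchings contains no circle. By (P1), each term is therefore $G^u\{p\}$ for a $k$-local matching $u$, and $u$ has a cap if $p\geq1$. So the cone of $M\to C_kM$ has the required form.

Now factor the map as $M\to C_kM\to C_k\Delta_{k-1}M$. By induction and the octahedral axiom, it remains to treat $C_kG^tM\{p\}$, where $p\geq1$ and $t$ is $(k-1)$-local with $c\geq1$ caps. We can write $G^t=F_{i_1}\cdots F_{i_c}E_{j_c}\cdots E_{j_1}$ with $i_a,j_a\le k-2a$. Applying Lemma \ref{slide} $c$ times gives
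$$
C_kG^t\simeq F_{i_1+1}\cdots F_{i_c+1}\,C_{k-2c}\,E_{j_c}\cdots E_{j_1}\{c\}.
$$
Expand $C_{k-2c}$ into its terms $G^u\{p'\}$. Composing with $F$'s on the left and $E$'s on the right creates no circles. The resulting matchings are $k$-local with at least $c$ caps, and they appear with the shift $\{p+c+p'\}$.
\end{proof}

\phantomsubsection{The half twist on irreducible modules}
A cap can be pulled through the half twist, at the cost of one shift which is not of the form $\{p\}$.

\begin{Lemma}\label{through}
For $1\le i<N$, we have $E_i\Delta_N\simeq\Delta_{N-2}E_{N-i}\langle1\rangle\{N-1\}$.
\end{Lemma}

\begin{proof}
Put $k:=N-i+1$. Applying Lemma \ref{slide} $i-1$ times gives
$$
E_i\Delta_N\simeq C_{N-2}\cdots C_{k-1}\,(E_1C_kC_{k-1})\,\Delta_{k-2}\{i-1\}.
$$
By Lemma \ref{moves}(iii), we have $C_kC_{k-1}\simeq T_1(T_2T_1)(T_3T_2)\cdots(T_{k-1}T_{k-2})$. Parts (i) and (ii) of that lemma now give
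$$
E_1C_kC_{k-1}\simeq E_{k-1}\langle2\rangle[1]\{k-2\}.
$$
Finally, $E_{k-1}$ commutes with $\Delta_{k-2}$ by part (iii).
\end{proof}

\begin{Theorem}\label{factors}
Suppose that $L(\mu)\langle j\rangle$ is a composition factor of the $p$th homology of $\Delta_NL(\la)$, and let $c:=\defect(\mu)$. Then
$$
j=p+c\qquad\text{and}\qquad p\geq c(N-c).
$$
\end{Theorem}

\begin{proof}
By (P3), there is a product $E$ of $c$ functors $E_i$ with $EL(\mu)\cong L(\omega)$ and $\defect(\omega)=0$. As $E$ is exact, $L(\omega)\langle j\rangle$ occurs in the $p$th homology of $E\Delta_NL(\la)$. Since $(N-1)+(N-3)+\dots+(N-2c+1)=c(N-c)$, Lemma \ref{through} and (P3) give
$$
E\Delta_NL(\la)\cong\Delta_{N-2c}L'\langle c\rangle\{c(N-c)\}
$$
for an irreducible module $L'$ in degree zero. By Theorem \ref{linear}, $\Delta_{N-2c}L'$ is built from objects $G^tL'\{a\}$ with $a\geq0$. By (P5), $L(\omega)$ can occur in $G^tL'$ only in degree zero. So $p=a+c(N-c)$ for some $a\geq0$, and $j=p+c$.
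\end{proof}

\section{Degrees of syzygies and Koszulity}

Let $e^{(s)}$ be the sum of the $e_\la$ with $\defect(\la)\geq s$, so $e^{(s)}=1$ for $s\le0$. For a bounded complex $M$ of finite dimensional graded $K_\La$-modules, put
$$
\tau^s_i(M):=\sup\{j\mid\Tor^A_i(A_0,e^{(s)}M)_j\neq0\},\qquad A:=e^{(s)}K_\La e^{(s)},
$$
with $\sup\varnothing=-\infty$. Then $\tau_i^s(M\langle j\rangle[p])=\tau^s_{i-p}(M)+j$. An upper bound for $\tau^s_i$ on a class of objects holds also for any object built from that class.

\begin{Lemma}\label{induce}
For any module $M$, we have $\tau^s_i(F_kM)=\tau^{s-1}_i(M)-1$.
\end{Lemma}

\begin{proof}
Let $U$ be the $(K_\La,K_\Ga)$-bimodule $F_k\langle1\rangle$. Put $e:=e^{(s)}\in K_\La$ and $e':=e^{(s-1)}\in K_\Ga$. By (P4) twisted with $*$, the right module $eU$ is a direct sum of shifts of summands of $e'K_\Ga$. Hence $eUe'$ is a projective right $e'K_\Ga e'$-module, and
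$$
eU\otimes_{K_\Ga}M\cong eUe'\otimes_{e'K_\Ga e'}e'M.
$$
By (P3), tensoring with $eUe'$ sends an indecomposable projective module to an indecomposable projective module generated in the same degree. So it sends a minimal projective resolution of $e'M$ to a projective resolution of $eF_kM\langle1\rangle$ with generators in the same degrees. The matrix entries of the differentials still have positive degree, so this resolution is minimal.
\end{proof}

\phantomsubsection{Finite blocks}
We can now prove the main theorem.

\begin{Theorem}\label{bound}
Let $\La=\La(m,n)$, $1\le s\le m$ and $\delta:=n-s+1$. Then $\tau_i(K^{(s)}_\La)\le i+\lfloor i/\delta\rfloor$ for all $i\geq0$.
\end{Theorem}

\begin{proof}
Put $\phi(i):=i+\lfloor i/\delta\rfloor$, and note that $\phi(a)+\phi(b)\le\phi(a+b)$. We show that $\tau_i^s(L(\la))\le\phi(i)$ for all $\la$, by induction on $s$ and, for fixed $s$, by induction on $i$. Consider the triangle
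$$
X[-1]\longrightarrow L(\la)\longrightarrow\Delta_NL(\la)\longrightarrow X.
$$
It suffices to prove the bound for $X[-1]$ and for $\Delta_NL(\la)$.

\vspace{1mm}\noindent{\em Step one: the object $X[-1]$.}
By Theorem \ref{linear}, it is built from objects $G^tL(\la)\langle p\rangle[p-1]$, where $p\geq1$ and $t$ has $c\geq1$ caps. By (P1) and (P3), a non-zero $G^tL(\la)$ is obtained by applying $c$ functors $F$ to some $L(\ga)$ with $\ga\in\La(m-c,n-c)$.

We have $\tau_a^{s-c}(L(\ga))\le\phi(a)$ for all $a$. If $c<s$, this is the induction hypothesis, since lowering $n$ and $s$ by $c$ does not change $\delta$. If $c\geq s$, it follows from the Koszulity of $K_{\La(m-c,n-c)}$ \cite[Theorem 5.6]{BS2}. Lemma \ref{induce} now gives
$$
\tau^s_i\big(G^tL(\la)\langle p\rangle[p-1]\big)\le\phi(i-p+1)+p-c\le\phi(i-p+1)+\phi(p-1)\le\phi(i).
$$

\vspace{1mm}\noindent{\em Step two: the object $\Delta_NL(\la)$.}
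By Theorem \ref{factors}, it is built from objects $L(\mu)\langle p+c\rangle[p]$ with $c=\defect(\mu)$ and $p\geq c(N-c)$. Those with $c<s$ are killed by $e^{(s)}$. For the others we have $1\le c\le m$, and so $p\geq cn\geq c\delta$. Hence $p\geq1$ and $p+c\le\phi(p)$. The induction on $i$ gives
$$
\tau^s_i\big(L(\mu)\langle p+c\rangle[p]\big)\le\phi(i-p)+\phi(p)\le\phi(i).
$$
This completes the proof.
\end{proof}

When $s=m$, the proof uses \cite[Theorem 5.6]{BS2} only for blocks with a single weight, where it is trivial.

\phantomsubsection{Infinite blocks}
For an infinite block the algebras are locally unital, and Koszulity is meant in the sense of \cite[\S5]{BS2}.

\begin{Theorem}\label{infinite}
If $\La$ is infinite, then $K_\La^{(s)}$ is Koszul for every $s$.
\end{Theorem}

\begin{proof}
By definition, outside a finite set of vertices a weight has no $\vee$ to the left of an $\wedge$. So the labels are eventually constant at each infinite end of the number line. Let $I$ run over an increasing sequence of sufficiently large finite intervals exhausting the line. Let $\Ga_I$ be the finite block obtained by restricting to $I$ those weights of $\La$ which carry the eventual labels outside $I$. The larger of the numbers of $\vee$'s and $\wedge$'s in $\Ga_I$ tends to infinity.

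Suppose first that an infinite left end, if there is one, is labelled $\wedge$, and that an infinite right end, if there is one, is labelled $\vee$. In the diagrams coming from $\Ga_I$, all vertices outside $I$ then lie on vertical lines, which play no role in the multiplication. So $K^{(s)}_\La$ is the increasing union of the algebras $K^{(s)}_{\Ga_I}$.

Otherwise, up to reflection, there is an infinite right end labelled $\wedge$. Then $m$ is finite and all weights have defect $m$, so $K^{(s)}_\La=H_\La$. Restricting to the weights whose cups lie inside $I$, we see that this algebra is the increasing union of the algebras $H_{\Ga_I}=K^{(m)}_{\Ga_I}$.

In both cases the bar complex is the union of the bar complexes of the finite dimensional algebras, and the parameter $\delta$ of the latter is infinite or tends to infinity. By (\ref{main}) for finite blocks, $\Tor_i$ is concentrated in degree $i$.
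\end{proof}

\section{Sharpness}

Let $\La=\La(m,n)$ with $m\geq1$. The structure constants of $K^{(s)}_\La$ are integers. So in each internal degree its reduced bar complex comes from a finite complex of finitely generated free abelian groups, and $\tau_i$ over any field is at least $\tau_i$ over $\C$. In proving lower bounds, we may therefore assume that $\F=\C$.

\phantomsubsection{A complex computing Tor}
Let $K:=K_\La$, and let $B$ be its Yoneda algebra, so $e_\mu B_je_\la=\Ext^j_K(L(\la),L(\mu))$. Put $e:=e^{(s)}$ and $f:=1-e$. Define a complex $\mathcal B$ of graded vector spaces by
$$
\mathcal B_0:=eBe,\qquad\mathcal B_l:=eBf\otimes(fB_{>0}f)^{\otimes(l-1)}\otimes fBe\quad(l\geq1).
$$
The tensor products are over $B_0$, and the differential is the alternating sum of the products of adjacent factors. Without its first term this is a bar complex. So for $l\geq1$ we have
\begin{equation}\label{bar}
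H_l(\mathcal B)\subseteq\Tor^{fBf}_{l-1}(eBf,fBe),\qquad\text{with equality if }l\geq2.
\end{equation}
The following is a form of Drinfeld's description of a dg quotient \cite{D}.

\begin{Lemma}\label{model}
For $A:=eKe$, we have $\dim\Tor_{j-l}^A(A_0,A_0)_j=\dim H_l(\mathcal B)_j$.
\end{Lemma}

\begin{proof}
This is clear for $j=0$, so let $j>0$. As $K$ is Koszul, it is quasi-isomorphic to the cobar construction $\Omega$ on the dual of $B$ \cite[\S3.4]{LV}. This is the tensor algebra over $K_0$ on the spaces $B_a^*$ for $a>0$, where $B_a^*$ has internal degree $a$ and homological degree $a-1$. Its differential is dual to the product of $B$.

Hence $A$ is quasi-isomorphic to $e\Omega e$. This is again a tensor algebra. Its generators are the paths whose endpoints belong to $e$ and whose interior vertices belong to $f$. So $\Tor_i^A(A_0,A_0)_j$ is the homology, in homological degree $i-1$, of the space of generators under the linear part of the differential. That linear part splits a letter at a vertex belonging to $f$. Up to the usual signs, this complex is dual to $\mathcal B$. A path with $l+1$ letters and internal degree $j$ has homological degree $j-l-1$, so $i=j-l$.
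\end{proof}

\phantomsubsection{Grassmannians}
To compute in $B$ we use geometry. Let $X:=\Gr(m,\C^N)$. For $\la\in\La$, let $X_\la$ be the Schubert variety of all $V\in X$ such that, for each $k$, $\dim(V\cap\C^k)$ is at least the number of $\vee$'s on the first $k$ vertices of $\la$. By \cite{Br} and \cite[Theorem 5.8.1]{S}, the category of $K$-modules is equivalent to that of Schubert constructible perverse sheaves on $X$, with $L(\la)$ corresponding to $IC(X_\la)$. By \cite[Corollary 3.3.2]{BGS}, extension groups may be computed in the constructible derived category. This has two standard consequences.

\begin{itemize}
\item[(G1)] The ring $H^*(X)$ maps to the centre of $B$. If $X_\la$ is smooth, then $e_\la Be_\la=H^*(X_\la)$, and $H^*(X)$ maps onto it.
\item[(G2)] Suppose that $X_\nu\subseteq X_\la$ are smooth, with codimension $c$. Then $e_\la Be_\nu$ and $e_\nu Be_\la$ are both $H^*(X_\nu)\langle c\rangle$, with the natural module structures. The product of their generators in $e_\la Be_\la$ is a non-zero multiple of the class $[X_\nu]$.
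\end{itemize}

\begin{Theorem}\label{slope}
Let $1\le s\le m$ and $\delta:=n-s+1$. For infinitely many $i$, we have $\tau_i(K^{(s)}_\La)\geq i+\lfloor i/\delta\rfloor-2(m-1)$. Hence
$$
\limsup_{i\to\infty}\tau_i(K^{(s)}_\La)/i=1+1/\delta.
$$
\end{Theorem}

\begin{proof}
First let $s=1$, so $\delta=n$ and $f=e_\omega$ with $X_\omega=X$. The ring $fBf=H^*(X)$ is a complete intersection. It has generators in degrees $2,4,\dots,2m$ and minimal relations in degrees $2(n+1),\dots,2(n+m)$. Tate's resolution \cite{T} shows that $\Tor_{2l}^{fBf}(\C,\C)$ is non-zero in degree $2l(n+1)$.

Take $\la$ so that $X_\la$ is a point. By (G2), $e_\la Bf$ and $fBe_\la$ are both $\C\langle mn\rangle$. So by (\ref{bar}), for $l\geq1$, the space $H_{2l+1}(\mathcal B)$ is non-zero in degree $j=2mn+2l(n+1)$. By Lemma \ref{model}, we get $\tau_i\geq j$ for $i=2n(m+l)-1$. For this $i$, we have $j=i+\lfloor i/n\rfloor-2(m-1)$.

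In general, apply this to the block $\La(m-s+1,n-s+1)$. For infinitely many $i$, it gives an irreducible module $L$ with $\tau_i^1(L)\geq i+\lfloor i/\delta\rfloor-2(m-s)$. The module $M:=F_1^{s-1}L\langle s-1\rangle$ has $\tau_i^s(M)=\tau^1_i(L)$ by Lemma \ref{induce}. Its composition factors have degree at most $2(s-1)$ by (P3). Hence $\tau_i(K^{(s)}_\La)\geq\tau^1_i(L)-2(s-1)$.
\end{proof}

\begin{Corollary}\label{class}
For any block $\La$ and $0\le s\le m$, the algebra $K^{(s)}_\La$ is Koszul if and only if $s=0$ or $\La$ is infinite.
\end{Corollary}

\begin{proof}
Combine Theorems \ref{infinite} and \ref{slope} with \cite[Theorem 5.6]{BS2}.
\end{proof}

\phantomsubsection{Comparison with projective space}
From now on $s=m$. Put $d:=n-m$, $p:=\lfloor d/2\rfloor$ and $q:=d-p$, and consider the weights
$$
\rho:=\wedge^p\vee^m\wedge^{m+q},\qquad\mu:=\wedge^{p+1}\vee^{m-1}\wedge^{m+q-1}\vee
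$$
of defects $m$ and $m-1$. Their cup diagrams share $m-1$ nested cups. Let $E$ be the product of the functors $E_i$ that removes these cups. It induces a graded algebra homomorphism $\chi:B\to B'$, where primes refer to the block $\La(1,d+1)$. We have $\chi(e)=e'$ and $\chi(f)=f'$.

The map $\chi$ is surjective. To see this for a single functor $E_i$, let $\la$ and $\ga$ be as in (P3). By (P2), the map $\Ext^j(L(\la),L(\nu))\to\Ext^j(L(\ga),E_iL(\nu))$ is pullback along $F_iL(\ga)\langle1\rangle\twoheadrightarrow L(\la)$. The kernel of this surjection lives in positive degrees, so its $j$th syzygy has no generator in degree $j$. By Koszulity, that is the only degree in which an obstruction could lie.

The weights $\rho$ and $\mu$ are sent to the weights corresponding to $\P^p\subset\P^{d+1}$. Put $S:=f'B'f'=\C[x]/(x^{d+2})$. By (G2), the extension groups between these two objects, in either direction, are isomorphic to $S/(x^{p+1})$ and are generated in degree $q+1$. Lift their generators to elements
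$$
u\in e_\mu B_{q+1}e_\rho,\qquad v\in e_\rho B_{q+1}e_\mu,
$$
scaled so that $\chi(uv)=x^{q+1}$.

\begin{Lemma}\label{vu}
We have $vu=0$.
\end{Lemma}

\begin{proof}
Put $W:=\C^{m+p}$. Then $X_\rho=\Gr(m,W)$, and $X_\mu$ is defined by the condition $\dim(V\cap W)\geq m-1$. Let $\iota$ be the inclusion of $X_\rho$ in $X$. The composite $vu$ factors through a shift of the natural map $\iota^!IC(X_\mu)\to\iota^*IC(X_\mu)$, so it suffices to show that this map is zero.

The variety of pairs $(U,V)$ with $U\subseteq V\cap W$ and $\dim U=m-1$ gives a resolution $\pi$ of $X_\mu$. By the decomposition theorem, $IC(X_\mu)$ is a summand of a shift of $\pi_*\C$. The preimage $Z=\{U\subset V\subseteq W\}$ of $X_\rho$ is smooth, with normal bundle $\Hom(V/U,\C^N/W)$. By base change, the map $\iota^!\pi_*\C\to\iota^*\pi_*\C$ is multiplication by the Euler class of this bundle. That class is $y^{m+q}$, where $y:=-c_1(V/U)$. The line bundle $V/U$ is a subquotient of the trivial bundle $W$, so $y^{m+p}=0$. As $q\geq p$, the Euler class vanishes.
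\end{proof}

\begin{Lemma}\label{central}
There is a central element $h\in B_{2p+2}$ such that $he_\rho=0$ and $\chi(he_\mu)=x^{p+1}$.
\end{Lemma}

\begin{proof}
Use hats for the block $\La(m,n+1)$. Adding $\wedge$ at the left of each weight identifies $K$ with an idempotent truncation of $\hat K$. The truncation functor induces a homomorphism $\psi:\hat B\to B$, which kills $e_\nu$ if $\nu$ begins with $\vee$. It is surjective in degrees $0$ and $1$, hence surjective. Truncation commutes with removing our $m-1$ cups, since the new vertex carries a vertical line. So $\chi\psi=\psi'\hat\chi$, where $\hat\chi$ and $\psi'$ are the analogues of $\chi$ and $\psi$.

Put $\hat\rho:=\wedge\rho$ and $\nu:=\vee\wedge^{p+1}\vee^{m-1}\wedge^{m+q}$. Then $X_\nu=\{V\in X_{\hat\rho}\mid V\supseteq\C^1\}$ is smooth of codimension $p+1$ in $X_{\hat\rho}$. Let $\alpha\in e_\nu\hat B_{p+1}e_{\hat\rho}$ and $\beta\in e_{\hat\rho}\hat B_{p+1}e_\nu$ be the generators from (G2). By (G1), $\beta\alpha=\hat he_{\hat\rho}$ for some central $\hat h\in\hat B_{2p+2}$. Then $h:=\psi(\hat h)$ is central, and $he_\rho=0$ because $\psi(e_\nu)=0$.

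Removing the $m-1$ cups turns $\nu$ and $\hat\rho$ into the weights of a point and of $\P^{p+1}$ in $\P^{d+2}$. As $\hat\chi$ is surjective, $\hat\chi(\alpha)$ and $\hat\chi(\beta)$ are non-zero. By (G2), so is their product. Thus the central element $\hat\chi(\hat h)$ has a non-zero component in $H^*(\P^{p+1})$. It therefore acts non-trivially on the extensions between $IC(\P^{p+1})$ and $IC(\P^{d+2})$, so its component in $H^{2p+2}(\P^{d+2})$ is also non-zero. Finally, $\psi'$ maps this one dimensional space onto $\C x^{p+1}\subseteq S$. Rescale $h$ to finish.
\end{proof}

\phantomsubsection{The degrees for the generalised Khovanov algebras}
The two lemmas allow us to lift the periodic resolutions of the zigzag algebra.

\begin{Theorem}\label{sharp}
Let $\La=\La(m,n)$ with $m\geq1$, and put $d:=n-m$. Over any field,
$$
\tau_i(H_\La)=i+\lfloor i/(d+1)\rfloor,
$$
unless $d$ is odd and $i$ is an odd multiple of $d+1$. In that case, $\tau_i(H_\La)$ is this number or one less.
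\end{Theorem}

\begin{proof}
The upper bound is Theorem \ref{bound}. We prove the lower bound in three steps.

\vspace{1mm}\noindent{\em Step one: $\tau_{i+1}(H_\La)\geq\tau_i(H_\La)+1$.}
Every indecomposable projective $H_\La$-module generated in degree zero has top degree $2m$, by \cite[Theorem 6.1(ii)]{BS2}. The maps in a minimal resolution $P_\bullet$ of $(H_\La)_0$ kill the top degree part of each summand. So the kernel of the map out of $P_i$ is non-zero in degree $\tau_i+2m$. The image of $P_{i+1}$ lies in degrees at most $\tau_{i+1}+2m-1$. Exactness gives the claim.

\vspace{1mm}\noindent{\em Step two: some non-zero classes.}
Put $a:=he_\mu$ and $b:=uv$. For $l\geq1$, let
$$
z_l:=v\otimes\cdots\otimes a\otimes b\otimes a\otimes u\in\mathcal B_l,
$$
where the $l-1$ middle factors alternate, starting with $a$ on the right. By Lemmas \ref{vu} and \ref{central}, the products $vu$, $va$, $vb$, $ab$, $ba$ and $au$ all vanish. So $z_l$ is a cycle.

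Its image in $\mathcal B'$ is $\chi(v)\otimes\cdots\otimes x^{q+1}\otimes x^{p+1}\otimes\chi(u)$. The module $S\chi(u)\cong S/(x^{p+1})$ has the minimal resolution
$$
\cdots\xrightarrow{x^{p+1}}S\xrightarrow{x^{q+1}}S\xrightarrow{x^{p+1}}S.
$$
Sending its generators to the elements $1\otimes\cdots\otimes x^{q+1}\otimes x^{p+1}\otimes\chi(u)$ defines a comparison map to the bar resolution. After tensoring with $\chi(v)S$, the cycle $\chi(z_l)$ comes from the generator $\chi(v)$ in homological degree $l-1$. This generator is not a boundary, because all boundaries are divisible by $x$. By (\ref{bar}), the class of $\chi(z_l)$ is non-zero, and hence so is that of $z_l$.

\vspace{1mm}\noindent{\em Step three: conclusion.}
The degree of $z_l$ is $l(d+2)+\kappa$, where $\kappa=0$ if $l$ is even and $\kappa=q-p$ if $l$ is odd. So $\kappa=1$ if $l$ and $d$ are both odd, and $\kappa=0$ otherwise. Lemma \ref{model} gives $\tau_i(H_\La)\geq i+l$ for $i=l(d+1)+\kappa$. By step one, the same inequality holds for all larger $i$, and $\tau_i(H_\La)\geq i$ for all $i$. This proves the theorem.
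\end{proof}

\begin{Remark}\rm
Both values occur in the excepted degrees. If $m=1$, the $(d+1)$th syzygy of an irreducible $H_\La$-module is irreducible in degree $d+2$ \cite{BBK}, so the larger value is always taken.

If $(m,n)=(2,3)$, the smaller value is taken at $i=2$. Here $H_\La$ is generated in degrees zero and one by Theorem \ref{bound}. Its quiver is the double of the complete bipartite graph on $\{a,a'\}$ and $\{b_1,b_2,b_3\}$, where $a$ has the cups $(1,2),(3,4)$ and $a'$ has the cups $(2,3),(4,5)$. The surgery rules give the following quadratic relations.
\begin{itemize}
\item The three paths of length two from $a$ to $a'$ are equal.
\item For $k\neq l$, the two paths of length two from $b_k$ to $b_l$ are equal.
\item One of the three loops of length two at $a$ is the sum of the other two.
\end{itemize}
These imply that the paths of length three from $a$ to $b_k$ are all multiples of a single path. The same holds with $a'$ in place of $a$, and with all arrows reversed. The corresponding spaces in $H_\La$ are one dimensional, so no cubic relation is needed, and $\tau_2(H_\La)=2$.
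\end{Remark}

\end{document}
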